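\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\drackn}{\textsc{drackn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{The Absolute Bound for Arbitrary Covers\\ of the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An abelian distance-regular $r$-fold cover of $K_n$ yields $n$ equiangular lines in dimension $d=m_\theta/(r-1)$. Coutinho, Godsil, Shirazi and Zhan deduced that $n\le d^2$, and that $n\le d(d+1)/2$ when $r$ is even. We remove the hypothesis that the cover is abelian. Every antipodal distance-regular graph of diameter three satisfies $n\le(1.041+o(1))d^2$, whatever its index. The constant improves to $1/2$, the constant for real lines, unless $(|\tau|-1)/r$ is a bounded integer, where $\tau$ is the least eigenvalue. The exact inequality $n\le d(d+1)/2$ holds for all regular covers, and for all but finitely many covers of any given index.
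\end{abstract}

\section{Introduction}

We study the extent to which the absolute bound for equiangular lines constrains the distance-regular covers of complete graphs.

Coutinho, Godsil, Shirazi and Zhan \cite{CGSZ} established a correspondence between abelian covers of $K_n$ and sets of $n$ equiangular lines, and used it to bound $n$ in terms of the dimension $d$ of the lines. Their bound is $d(d+1)/2$ if the index $r$ is even and $d^2$ if it is odd. Iverson and Mixon \cite{IM} later proved that the second bound is not attained for $d>3$. Both arguments depend on the linear characters of the covering group. The number $d$ is defined for every cover, but in general one obtains only equi-isoclinic subspaces (see \cite{GH} and \cite{FIJM}). The absolute bound available in that generality is roughly $n\le rd^2/2$, and $r$ can be almost as large as $n$.

In this paper we remove the factor $r$. We prove that $n\le(1.041+o(1))d^2$ for all covers, and that $n\le(\frac12+o(1))d^2$ except for a thin family of indices. For covers that are regular, or whose index is small compared with their least eigenvalue, we obtain the real absolute bound exactly. The precise statement is Theorem \ref{main}.

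In place of characters we use the Norton algebra on an eigenspace of the cover \cite{CGS}. If $n$ is noticeably larger than $d^2/2$, then a certain quadratic form attached to this algebra is bounded away from zero in every direction. For small index we bound its trace by Bessel's inequality. For large index we show that the form is accounted for by large cliques, and that there are too few of these to span the eigenspace.

\section{Background on covers and lines}

Our terminology follows Godsil and Hensel \cite{GH}. An \textit{$(n,r,c)$-\drackn} is a graph whose $N=rn$ vertices are partitioned into cocliques $V_1,\dots,V_n$ of size $r\ge2$, called \textit{fibres}, such that any two fibres are joined by a perfect matching and any two non-adjacent vertices in different fibres have $c\ge1$ common neighbours. These are the antipodal distance-regular graphs of diameter three. The cover is \textit{regular} if some group of automorphisms acts regularly on every fibre, and \textit{abelian} if this group is abelian.

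The eigenvalues are $n-1$, $\theta$, $-1$ and $\tau$. We write $t=-\tau$, so $t>1$, and we let $\lambda$ be the number of common neighbours of two adjacent vertices. Then
\[
n-1=\theta t,\qquad rc=(\theta+1)(t-1),\qquad \lambda=c+\theta-t.
\]
The multiplicity of $\theta$ is $m=(r-1)d$, where $d=nt/(\theta+t)$. We will also use
\[
\rho=1+\frac{\theta}{t}=\frac nd,\qquad
\kappa=1+\frac{\theta}{t^2},\qquad
\xi=\frac{\theta}{t^3},\qquad
j=\frac{t(t^2-1)}{\theta+t}.
\]
A short calculation gives
\begin{equation}\label{eq:j}
d=t^2-j,\qquad n=d+\frac{d(d-1)}{j},\qquad
\xi\le\frac{n}{d^2}\le\xi+\frac2{t^2}+\frac1{n-1}.
\end{equation}
In particular $d>1$. Moreover, $n<d^2$ if and only if $j>1$, and $n\le d(d+1)/2$ if and only if $j\ge2$.

\begin{theorem}[see \cite{GH} and {\cite[Theorem 3.1]{CGSZ}}]\label{known}
For any $(n,r,c)$-\drackn, the following hold.
\begin{enumerate}[(a)]
\item Either $\theta=t=\sqrt{n-1}$, or $\theta$ and $t$ are integers.
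\item If $r>2$, then $\theta^3\ge n-1$.
\item If $r>2$, $\theta$ is an integer and $n>m-r+3$, then $\theta+1$ divides $c$; equivalently, $r$ divides $t-1$.
\end{enumerate}
\end{theorem}

Gerzon's absolute bound \cite{LS} allows at most $d^2$ equiangular lines in $\mathbb C^d$ and at most $d(d+1)/2$ in $\mathbb R^d$. The result we extend is the following consequence of it.

\begin{theorem}[{\cite[Theorem 4.1 and Lemma 6.4]{CGSZ}}]\label{source}
An abelian $(n,r,c)$-\drackn\ satisfies $n\le d^2$, and $n\le d(d+1)/2$ if $r$ is even. The same holds with $n-d$ in place of $d$.
\end{theorem}

The dimension $n-d$ needs no further attention. Covers of index two are abelian, and for $r>2$ Theorem \ref{known}(b) gives the much stronger estimate $n/(n-d)=1+t/\theta\le1+n^{1/3}$.

\section{Algebras from covers}

Let $A$ be the adjacency matrix of an $(n,r,c)$-\drackn, and let $B$ be the $01$-matrix of the relation of lying in the same fibre. Let $E_0$, $E_1$, $E$ and $F$ be the orthogonal projections onto the eigenspaces for $n-1$, $-1$, $\theta$ and $\tau$. Then $E_0+E_1=B/r$ and $AB=J-B$, so
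\begin{equation}\label{eq:G}
G:=\rho E=\Big(I-\frac Br\Big)+\frac1t\Big(A-\frac{J-B}{r}\Big).
\end{equation}
We write $\one_S$ for the characteristic vector of $S$. Products of functions on the vertices are pointwise, and matrices carry the trace inner product and its norm.

Let $U$ be the $\theta$-eigenspace, and put $x_v=\sqrt\rho\,E\one_v$ for each vertex $v$. These vectors have Gram matrix $G$, and $\sum_v x_vx_v^T=\rho I$ on $U$. The operator $P_i=\sum_{v\in V_i}x_vx_v^T$ is an orthogonal projection. Set
\[
\sigma=1-\frac1r,\qquad \eta=1-\frac2r,\qquad \nu=\frac\sigma r,\qquad
\omega=\eta^2+\nu\in[\tfrac14,1].
\]

\begin{lemma}\label{schur}
We have
\[
G\circ G=\sigma\rho E_0+\sigma(1-t^{-2})E_1+\eta\kappa E+\eta(1-t^{-1})F,
\]
and $G\circ G\circ G$ acts on $U$ as the scalar $\omega(1+\xi)$.
\end{lemma}
\begin{proof}
The two bracketed matrices in \eqref{eq:G} are $E+F$ and $A(E+F)$. They have the same supports as $B$ and $J-B$, and their non-zero entries are $\sigma$ and $-1/r$. Both numbers satisfy $z^2=\eta z+\nu$ and $z^3=\omega z+\eta\nu$. Hence
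\begin{align*}
G\circ G&=\eta(I+t^{-2}A)(E+F)+\nu\big(B+t^{-2}(J-B)\big),\\
G\circ G\circ G&=\omega(I+t^{-3}A)(E+F)+\eta\nu\big(B+t^{-3}(J-B)\big),
\end{align*}
and the eigenvalues can be read off.
\end{proof}

Let $\Sym(U)$ be the space of symmetric operators on $U$, and define
\[
\Psi:\mathbb R^N\to\Sym(U),\qquad \Psi(g)=\sum_v g(v)\,x_vx_v^T.
\]
Then $\Psi^*\Psi=G\circ G$. So $\Psi$ is injective when $r\ge3$, and
\begin{equation}\label{eq:contract}
\|F\Psi^*Z\|\le\|Z\|\qquad\text{for all }Z\in\Sym(U).
\end{equation}
For $u\in U$, let $f_u(v)=\ip{u}{x_v}$, that is, $f_u=\sqrt\rho\,u$. Put $M_u=\Psi(f_u)$, and abbreviate $M_{x_v}$ to $M_v$. Up to scaling, $M_u$ is multiplication by $u$ in the Norton algebra. The form $\ip{a}{M_ua'}$ is symmetric in its three arguments, so $M_ua=M_au$. With $a$ running over an orthonormal basis of $U$, define the self-adjoint operator
\[
Y:\Sym(U)\to\Sym(U),\qquad Y(Z)=\sum_aM_aZM_a.
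\]

\begin{lemma}\label{identities}
For $u,u'\in U$, the following hold.
\begin{enumerate}[(a)]
\item $\tr M_u=0$ and $\ip{M_u}{M_{u'}}=\eta\kappa\rho\ip{u}{u'}$.
\item $M_vx_v=\eta\kappa x_v$, and $M_vx_y=-(\kappa/r)(x_v+x_y)$ if $y\ne v$ is in the fibre of $v$.
\item $Y(uu^T)=M_u^2$ and $Y(I)=\eta\kappa\rho I$.
\item $\ip{M_u}{Y(M_u)}=\sum_v\ip{u}{M_v^3u}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $\sum_vf_u(v)=0$ and Lemma \ref{schur}. For (b), note that $M_vx_y=\sqrt\rho\,Eg$, where $g$ is the product of columns $v$ and $y$ of $G$. If $y=v$, use Lemma \ref{schur}. Otherwise $g$ differs from $-r^{-1}(I+t^{-2}A)(\one_v+\one_y)$ by a function that is constant on fibres. Part (c) follows from $M_au=M_ua$ and (a). For (d), expand the last factor of $\sum_a\tr(M_uM_aM_uM_a)$ to get $\sum_v\ip{M_ux_v}{M_vM_ux_v}$, and use $M_ux_v=M_vu$.
\end{proof}

For a unit vector $u\in U$ we put
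\[
\beta(u)=\frac{\ip{M_u}{Y(M_u)}}{\kappa^2\rho^2},
\]
and we let $\beta$ be the average of $\beta(u)$ over an orthonormal basis. The next two lemmas bound these numbers from opposite sides. All implied constants in them are absolute.

Both lemmas assume that $\xi\ge1/2$. In that case $\theta\neq t$, since otherwise $n\le3$ and $rc\le1$. So $\theta$ and $t\ge2$ are integers, $j<2$ and $d>t^2-2$. As $t^2/\theta\le2/t$, we also have
\begin{equation}\label{eq:sizes}
\xi\le\frac{\kappa^2}{\rho}\le\xi\big(1+O(t^{-1})\big),\qquad
\xi\le\frac\rho d\le\xi\big(1+O(t^{-1})\big),\qquad
\frac\kappa\rho=O(t^{-1}).
\end{equation}

\begin{lemma}\label{lower}
Suppose $\xi\ge1/2$. Every unit vector $u\in U$ satisfies $|\beta(u)|\le1$ and
\[
\beta(u)\ge\omega\,\frac{2\xi-1}{2\xi+2}-O(t^{-1}).
\]
\end{lemma}
\begin{proof}
For $\{i,k,l\}=\{1,2,3\}$, consider the following trilinear forms in $a_1,a_2,a_3\in U$:
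\[
R=\sum_vf_u(v)f_{a_1}(v)f_{a_2}(v)f_{a_3}(v),\qquad
T_i=\ip{M_ua_i}{M_{a_k}a_l},\qquad
D_i=\ip{u}{a_i}\ip{a_k}{a_l}.
\]
We regard them as elements of $U^{\otimes3}$. Lemmas \ref{schur} and \ref{identities} give, for $i\ne k$,
\begin{align*}
\|R\|^2&=\omega(1+\xi)\rho,& \ip{R}{T_i}&=\eta^2\kappa^2\rho,& \ip{R}{D_i}&=\sigma\rho,\\
\|T_i\|^2&=\eta^2\kappa^2\rho^2,& \ip{T_i}{T_k}&=\kappa^2\rho^2\beta(u),& \ip{T_i}{D_i}&=0,\\
\|D_i\|^2&=m,& \ip{D_i}{D_k}&=1,& \ip{T_i}{D_k}&=\eta\kappa\rho.
\end{align*}
For instance, $\|R\|^2=f_u^T(G\circ G\circ G)f_u$ and $\ip{R}{T_i}=\sum_vf_u(v)\ip{M_vu}{M_vx_v}$. Also, for fixed $a_3=a$, the forms $T_1$ and $T_2$ have matrices $M_uM_a$ and $M_aM_u$. The middle row shows that $|\beta(u)|\le1$.

Now let
\[
Z=\frac1\rho\sum_iT_i+\frac{\rho}{rd}\sum_iD_i,\qquad
\zeta=\frac{\eta^2\kappa^2}{\rho}+\frac{\nu\rho}{d}.
\]
Since $m=\sigma rd$, we find $\ip RZ=3\rho\zeta$ and
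\[
\|Z\|^2=3\rho\zeta+6\kappa^2\beta(u)+\frac{6\rho^2}{r^2d^2}+\frac{12\eta\kappa\rho}{rd}.
\]
By \eqref{eq:sizes}, $\zeta=\omega\xi(1+O(t^{-1}))$, and the last two terms are $O(\rho\xi/t)$. The inequality $\ip RZ^2\le\|R\|^2\|Z\|^2$ therefore gives
\[
\frac{9\omega\xi}{1+\xi}\le3\omega+6\beta(u)+O(t^{-1}),
\]
as required.
\end{proof}

When $r=2$ the forms $T_i$ vanish, and this is the usual fourth moment argument for real lines. For larger $r$ the forms $T_i$ take over the role of the $D_i$.

\begin{lemma}\label{upper}
If $\xi\ge1/2$ and $r\ge3$, then
\[
\beta^2+\xi(1-\beta)^2+\xi\,\frac tr\,\beta^2\le\frac{1+\beta}2+O(\xi/r).
\]
\end{lemma}
\begin{proof}
Put $\Omega=m\kappa^2\rho^2=n(r-1)\kappa^2\rho$. On $\Sym(U)$, a map $Z\mapsto KZK^T$ has trace $\frac12((\tr K)^2+\tr K^2)$. Hence
\begin{equation}\label{eq:total}
\|Y\|^2=\frac12\sum_{a,a'}\Big((\tr M_aM_{a'})^2+\tr\big((M_aM_{a'})^2\big)\Big)
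=\Omega\,\frac{\eta^2+\beta}{2}.
\end{equation}
The images $W_E$, $W_F$ and $W_1$ of $\Psi E$, $\Psi F$ and $\Psi E_1$ are pairwise orthogonal. We bound the norm of the restriction of $Y$ to each of them from below. Let $y_E$ and $y_F$ be the traces of the compressions of $Y$ to $W_E$ and $W_F$.

The operators $M_a/\sqrt{\eta\kappa\rho}$ form an orthonormal basis of $W_E$. So $y_E=m\beta\kappa\rho/\eta$, and
\[
\|Y|_{W_E}\|^2\ge y_E^2/m\ge\Omega\beta^2.
\]

The $(v,y)$-entry of $\Psi^*Y\Psi$ is $\|M_vx_y\|^2$. By Lemma \ref{identities}(b), the diagonal block belonging to a fibre has trace $(r-1)\eta^2\kappa^2$, and its entries sum to $(r-1)\eta\kappa^2$. Taking the inner product with $E+F=I-B/r$ gives
\[
\eta\kappa\,y_E+\eta(1-t^{-1})\,y_F=n(r-1)\eta\kappa^2(1-3/r).
\]
Thus $|y_F|\ge n(r-1)\kappa^2\,|1-3/r-\beta/\eta|$. Since $\dim W_F\le n(r-1)$,
\[
\|Y|_{W_F}\|^2\ge\Omega\,\frac{\kappa^2}{\rho}\Big(1-\frac3r-\frac\beta\eta\Big)^2
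\ge\Omega\xi\big((1-\beta)^2-O(1/r)\big).
\]

Finally, using $E_1=B/r-E_0$,
\[
\|Y|_{W_1}\|^2\ge\|Y\Psi E_1\|^2=\frac1r\sum_i\|Y(P_i)\|^2-\frac{\rho^2}{N}\|Y(I)\|^2.
\]
The subtracted term is $\eta^2\Omega\rho/(rd)=O(\Omega\xi/r)$. The operator $Y(P_i)$ is the sum of the positive semidefinite operators $M_v^2$ with $v\in V_i$, so
\[
\sum_i\|Y(P_i)\|^2\ge\sum_v\tr M_v^4
\ge\frac{\big(\sum_v\tr M_v^3\big)^2}{\sum_v\tr M_v^2}
=\frac{(\Omega\beta)^2}{\eta\Omega/\kappa}\ge\Omega\,\xi t\,\beta^2.
\]
Adding the three estimates and comparing with \eqref{eq:total} proves the lemma.
\end{proof}

\section{Feasibility conditions for arbitrary DRACKNs}

We can now state our main result. Define
\[
\alpha=\begin{cases}
r/t&\text{if $t$ is an integer and $r$ divides $t-1$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{main}
There is an absolute constant $C_0$ such that the following hold for every $(n,r,c)$-\drackn\ $X$.
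\begin{enumerate}[(a)]
\item We have
\[
n\le\Big(\frac{1+\sqrt{1+9\alpha}}{4}+o(1)\Big)d^2,
\]
where $o(1)$ is a function of $n$ alone that tends to $0$ as $n\to\infty$.
\item If $X$ is regular, or if $t\ge C_0r^3$, then $n\le d(d+1)/2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
All but finitely many \drackn s satisfy $n<1.041\,d^2$, and all but finitely many with $r\ne t-1$ satisfy $n<0.84\,d^2$. For each $r$, all but finitely many \drackn s of index $r$ satisfy $n\le d(d+1)/2$.
\end{corollary}
\begin{proof}
We always have $\alpha<1$, and $\alpha<1/2$ if $r\ne t-1$. Since $d<t^2$, part (a) also shows that only finitely many covers have $t<C_0r^3$ for a given $r$.
\end{proof}

For an example, fix $r\ge3$, let $t>1$ be congruent to $1$ modulo $2r$, and take
\[
\theta=\frac{(r-1)\,t\,(t^2-1)}3-t,\qquad n=\theta t+1,\qquad c=\frac{(\theta+1)(t-1)}r.
\]
These parameters pass all the general feasibility conditions collected in \cite[Theorem 3.1]{CGSZ}. They have $j=3/(r-1)$, so $n$ is about $(r-1)d^2/3$. By Corollary \ref{cor}, only finitely many of them belong to a graph.

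We split the proof of Theorem \ref{main} into three cases.

\subsection{Regular covers}

This case is elementary. For abelian covers, the conclusion also follows from the result of Iverson and Mixon \cite{IM} and the integrality of $j$.

\begin{theorem}\label{regular}
A regular $(n,r,c)$-\drackn\ satisfies $n\le d(d+1)/2$.
\end{theorem}
\begin{proof}
The cover is described by an $n\times n$ array with zero diagonal and off-diagonal entries in a group $\mathcal G$ of order $r$. For a unitary representation $\pi$ of $\mathcal G$, let $A^\pi$ be the Hermitian block matrix obtained by applying $\pi$ to the entries. If $\pi$ is non-trivial and irreducible of degree $s$, then the eigenvalues of $A^\pi$ are $\theta$ and $-t$, and $\theta$ has multiplicity $ds$ (see \cite{GH} and \cite[Theorem 3]{FIJM}). These degrees $s$ divide $r$ and their squares sum to $r-1$, so their greatest common divisor is $1$. Hence $d$ is an integer, and by Theorem \ref{known}(a) so is $j=t^2-d$.

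Fix such a $\pi$. Then $I+A^\pi/t$ is the block Gram matrix of $n$ isometries $\mathbb C^s\to\mathbb C^{ds}$. The symmetric squares of these isometries have block Gram matrix $I+A^{\Sym^2\pi}/t^2$. This matrix is positive definite, because $A^{\pi'}$ has least eigenvalue $-1$ or $-t$ for each irreducible $\pi'$. Therefore
\[
n\binom{s+1}2\le\binom{ds+1}2,
\]
and so $n\le d(ds+1)/(s+1)<d^2$. Thus $j>1$, whence $j\ge2$.
\end{proof}

Covers of index two are regular. From now on, $\xi\ge1/2$ therefore implies $r\ge3$.

\subsection{Covers of small index}

\begin{theorem}\label{small}
If $r\le t$, then, with absolute implied constants,
\[
\xi\le\frac12+O\big(\sqrt{r/t}\big)
\qquad\text{and}\qquad
\xi\le\frac{1+\sqrt{1+9r/t}}4+O(t^{-1/3}).
\]
\end{theorem}
\begin{proof}
We may assume that $\xi\ge1/2$. Since $\Psi$ is injective, $rn\le m^2$, and so $\xi\le n/d^2\le r$. Since $(1-\beta)^2+\beta^2\ge1/2$, Lemma \ref{upper} gives $\xi/2\le1+O(\xi/r)$. The first estimate bounds $\xi$ when $r$ is small and the second when $r$ is large. Thus $\xi=O(1)$.

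Lemma \ref{upper} now gives $\beta=O(\sqrt{r/t})$. Averaging Lemma \ref{lower} over an orthonormal basis yields the first inequality.

For the second, put $p=1-\beta$ and $q=\beta\sqrt{t/r}$. Lemma \ref{upper} becomes
\[
\xi(p^2+q^2)\le\tfrac12\big(p^2+3\sqrt{r/t}\,pq\big)+O(1/r).
\]
The quadratic form on the right has largest eigenvalue $(1+\sqrt{1+9r/t})/4$, and $p^2+q^2\ge1/2$. This proves the second inequality when $r\ge t^{1/3}$. For $r<t^{1/3}$ it follows from the first.
\end{proof}

\subsection{Covers of large index}

\begin{theorem}\label{large}
Covers with $\alpha=0$ satisfy $\xi\le\frac12+o(1)$ as $n\to\infty$.
\end{theorem}

The proof occupies this subsection. Suppose to the contrary that there are $\varepsilon>0$ and a sequence of covers with $\alpha=0$, $\xi\ge\frac12+\varepsilon$ and $n\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices, edges and cliques. All assertions are for sufficiently large $n$.

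Theorem \ref{known}(c) gives $n\le m<rt^2$. Since $rc<n$ and $\theta\to\infty$, we have
\begin{equation}\label{eq:regime}
t^3\le2\theta,\qquad r>\frac{n}{t^2}>\frac\theta t,\qquad
c<t^2=o(\theta),\qquad \lambda=(1+o(1))\theta.
\end{equation}
In particular $r\to\infty$ and $\kappa\to\infty$. We do not yet know that $t\to\infty$.

It is well known that large cliques arise when $c$ is small compared with $\lambda$; see Metsch \cite{Metsch}, and also \cite{BW} and \cite{KLMP}. Metsch's hypotheses can fail when $\xi$ is close to $1/2$, so we will have to allow for edges that lie in no large clique. Our first lemma is in the spirit of Greaves, Koolen and Park \cite{GKP}, who showed by a different method that maximal cliques tend to be either small or large.

\begin{lemma}\label{clique}
Fix $\gamma>0$. Every maximal clique $C$ with $|C|\ge\gamma\theta$ satisfies $0\le\theta+1-|C|=o(t^2)$. If $\mathcal C$ is a family of at most $t$ such cliques, any two of which share at most one vertex, then
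\[
\Big\|\sum_{C\in\mathcal C}F\one_C\Big\|^2=o(\theta).
\]
\end{lemma}
\begin{proof}
Let $\overline C$ be the union of the fibres that meet $C$, and put
\[
g=\one_C-\tfrac1r\one_{\overline C},\qquad
\varphi=E\one_C,\qquad w=F\one_C=g-\varphi,\qquad
b=\frac{|C|-1+t}{\theta+t}.
\]
By \eqref{eq:G}, $\varphi=bg+e$, where $e$ vanishes on $\overline C$ and
\begin{equation}\label{eq:e}
e(z)=\frac{\psi(z)-|C|/r}{\theta+t}\qquad(z\notin\overline C).
\end{equation}
Here $\psi(z)$ is the number of neighbours of $z$ in $C$. Since $\|\varphi\|^2=\ip{\varphi}{g}$,
\begin{equation}\label{eq:w}
\|\varphi\|^2=b\sigma|C|,\qquad \|w\|^2=(1-b)\sigma|C|.
\end{equation}
So $|C|\le\theta+1$. Outside $\overline C$ we have $e=-w$, so $\|e\|\le\|w\|$. Maximality of $C$ gives $\psi(z)\le c$, and therefore $|e(z)|\le t^2/\theta$.

Now $\varphi^2=b^2(\eta g+\nu\one_{\overline C})+e^2$, so
\begin{equation}\label{eq:Fphi}
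F\varphi^2=b^2\eta\,w+Fe^2,\qquad \|e^2\|\le(t^2/\theta)\|w\|.
\end{equation}
Let $u=\varphi/\sqrt\rho$. Then $f_u=\varphi$ and $\Psi^*(uu^T)=\varphi^2$. By \eqref{eq:contract}, $\|F\varphi^2\|\le\|u\|^2\le t$. As $b$ is bounded away from zero, it follows that $\|w\|=O(t)$ and $1-b=O(t^2/\theta)$.

To improve this, put $Z_C=uu^T-M_u/\kappa$. Since $\Psi^*M_u\in U$, equation \eqref{eq:Fphi} gives
\begin{equation}\label{eq:ZC}
\|F\Psi^*Z_C-w\|=O(t^2/\theta)\,\|w\|.
\end{equation}
If $C'$ is a second such clique, possibly equal to $C$, then with the obvious notation
\begin{equation}\label{eq:ZZ}
\ip{Z_C}{Z_{C'}}=\frac{\ip{\varphi}{\varphi'}^2}{\rho^2}
+\frac{\eta\ip{\varphi}{\varphi'}-\ip{\varphi^2}{\varphi'}-\ip{\varphi}{\varphi'^2}}{\kappa}.
\end{equation}
For $C'=C$, each inner product on the right is $(1+o(1))\theta$, so the two summands are $(1+o(1))t^2$ and $-(1+o(1))t^2$. Thus $\|Z_C\|=o(t)$. By \eqref{eq:contract} and \eqref{eq:ZC}, $\|w\|=o(t)$, and \eqref{eq:w} gives the first assertion.

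For distinct $C,C'\in\mathcal C$ we have $\ip{g}{g'}=|C\cap C'|-|\overline C\cap C'|/r=O(t)$. As $|\varphi'|\le1$ pointwise, both
\[
\ip{\varphi}{\varphi'}=\ip{g}{g'}-\ip{w}{w'}
\qquad\text{and}\qquad
\ip{\varphi^2}{\varphi'}=b^2\eta\ip{\varphi}{\varphi'}+\ip{e^2}{\varphi'}
\]
are $O(t)+o(t^2)$. Summing \eqref{eq:ZZ} over all pairs and using \eqref{eq:regime},
\[
\Big\|\sum_{C\in\mathcal C}Z_C\Big\|^2
=o(t^3)+O(t^8/\theta^2)+O(t^5/\theta)+o(t^6/\theta)=o(\theta).
\]
The errors in \eqref{eq:ZC} add up to $O(t)=o(\sqrt\theta)$, so \eqref{eq:contract} completes the proof.
\end{proof}

Call a maximal clique \textit{large} if it has at least $\theta/2$ vertices. By Lemma \ref{clique}, for fixed $\gamma>0$ every clique with at least $\gamma\theta$ vertices lies in a large clique. Two distinct maximal cliques share at most $c$ vertices. Hence two large cliques share at most one, since the ends of a common edge would have $(2-o(1))\theta$ common neighbours.

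Call an edge \textit{loose} if it lies in no large clique. Let $\ell_v$ be the number of large cliques through $v$, and let $H_v$ be the set of vertices joined to $v$ by loose edges. Counting the $\theta t$ neighbours of $v$ with Lemma \ref{clique}, and using $t^3\le2\theta$, we get
\begin{equation}\label{eq:h}
\ell_v\le t,\qquad |H_v|=(t-\ell_v)\theta+o(\theta).
\end{equation}
We say that $v$ is \textit{deficient} if $\ell_v<t$.

\begin{lemma}\label{loose}
The following hold.
\begin{enumerate}[(a)]
\item The common neighbours of the ends of a loose edge span $o(\theta^2)$ edges.
\item Every loose edge has a deficient end.
\item If $v$ is deficient, then $\ell_v\le t/2$, and moreover $r\le(1+o(1))t^2\le2\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use a standard argument (compare \cite{GHS}). Suppose that, along a subsequence, the common neighbours span at least $\gamma\theta^2$ edges. There are at most $2\theta$ of them, so they contain an induced subgraph of minimum degree at least $\gamma\theta/2$. A coclique of size $s$ in this subgraph satisfies $s\gamma\theta/2-\binom s2c\le2\theta$, which fails for $s=\lceil6/\gamma\rceil$. So a coclique of maximum size has bounded size. Every other vertex of the subgraph has a neighbour in it, and only $O(c)$ have more than one. By maximality of the size, the vertices whose only neighbour in the coclique is a given vertex form a clique. One of these cliques has at least $\gamma'\theta$ vertices, for a constant $\gamma'>0$. Together with the ends of the edge it lies in a large clique, a contradiction.

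(b) Let $vy$ be loose. A common neighbour of $v$ and $y$ outside $H_v\cup H_y$ is the intersection of a large clique through $v$ with a different one through $y$. Hence $\lambda\le t^2+|H_v|+|H_y|$. If neither end were deficient, \eqref{eq:h} would give $\lambda=o(\theta)$.

(c) Write $H=H_v$ and $h=|H|$, so $h\ge(1-o(1))\theta$. We have
\[
A\one_v=\one_H+\sum_{C\ni v}\one_C-\ell_v\one_v,
\]
the sum being over large cliques. Applying $F$ and Lemma \ref{clique} gives $\|F\one_H\|\le t+o(\sqrt\theta)=o(\sqrt h)$. Since $H$ meets each fibre at most once, $\|(E+F)\one_H\|^2=\sigma h$. Therefore
\[
\one_H^TA\one_H\ge\theta\|E\one_H\|^2-th=(1-o(1))\theta h.
\]
By convexity there are at least $(1-o(1))\theta^2h$ walks of length two inside $H$. At most $\lambda h$ of them are closed. By (a), $o(\theta^2h)$ have adjacent ends. At most $ch^2$ have distinct non-adjacent ends. Hence
\[
h\ge(1-o(1))\frac{\theta^2}{c}\ge(1-o(1))\,\xi\theta t,
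\]
and \eqref{eq:h} gives $\ell_v\le t/2$. Since $h\le\theta t$, we also get $c\ge(1-o(1))\theta/t$, so $r<n/c\le(1+o(1))t^2$. Finally, $\rho>(\frac12+\varepsilon)t^2$.
\end{proof}

\begin{lemma}\label{count}
The number $L$ of large cliques is at most $(\frac56+o(1))m$, and $t\to\infty$.
\end{lemma}
\begin{proof}
Let $S$ be the set of deficient vertices, and let $K$ be the incidence matrix of vertices against large cliques. By Lemma \ref{loose}(b), deleting the rows and columns indexed by $S$ from $A+tI$ and from $KK^T$ leaves the same matrix. Its rank is at most $L$.

On the other hand, $A+tI$ is positive semidefinite, and its range $\ker F$ has dimension $m+n$. The deletion lowers its rank by the dimension of the space of vectors in $\ker F$ supported on $S$. This dimension is at most $\sum_{v\in S}(I-F)_{vv}=|S|(m+n)/N$. Thus
\begin{equation}\label{eq:rank}
\frac LN\ge\Big(1-\frac{|S|}N\Big)\frac{m+n}N
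=\Big(1-\frac{|S|}N\Big)\Big(\frac1\rho+\frac{1-1/\rho}r\Big).
\end{equation}

We claim that $L/N\le1/\rho+o(1/r)$. The sizes of the large cliques sum to $\sum_v\ell_v\le Nt$. If $S\ne\emptyset$, then $L/N\le(1+o(1))/\rho$ and $r\le2\rho$, which gives the claim. If $S=\emptyset$, then no edge is loose, so every large clique has exactly $\theta+1$ vertices. In that case $w=0$ in \eqref{eq:w}, so $e=0$, and \eqref{eq:e} shows that $r$ divides $\theta+1$. Then $L/N=t/(\theta+1)=1/\rho+O(t^2/\theta^2)$, and the claim follows again.

Comparing with \eqref{eq:rank} gives $|S|/N\ge(1-o(1))\rho/(\rho+r)$. So $S\ne\emptyset$ and Lemma \ref{loose}(c) applies. It gives $t\to\infty$, because $r\to\infty$, and it gives $|S|\ge(\frac13-o(1))N$. Therefore
\[
(1-o(1))\theta L\le\sum_v\ell_v\le\Big(N-\frac{|S|}2\Big)t\le\Big(\frac56+o(1)\Big)Nt.
\]
Since $m=(1+o(1))Nt/\theta$, we are done.
\end{proof}

Let $Q$ be the orthogonal projection of $U$ onto the space of vectors orthogonal to $\sum_{y\in C}x_y$ for every large clique $C$.

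\begin{lemma}\label{local}
For every vertex $v$ we have $\tr(QM_v^3)=o(\kappa^2\rho)$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the matrix whose $n$ columns are the vectors $x_y$ with $y$ equal or adjacent to $v$. Let $A_v$ be the adjacency matrix induced on these vertices. By \eqref{eq:G},
\[
\Gamma:=t\,\Phi^T\Phi=A_v+\Big(t-\frac{t-1}r\Big)I-\frac1rJ,
\]
so $\|\Gamma\|^2=O(t\theta^2)$ by \eqref{eq:regime}. Put $M=\Phi\Phi^T/t$. If $v\in V_i$, then
\[
M_v-M=\Big(1-\frac1t\Big)\Big(x_vx_v^T-\frac{P_i}r\Big)-\frac{\rho}{rt}I,
\]
which has operator norm $O(1)$. Both $\|M_v\|^2$ and $\|M\|^2=\|\Gamma\|^2/t^4$ are $O(\kappa\rho)$. Hence $\tr(QM_v^3)=\tr(QM^3)+O(\kappa\rho)$, and it suffices to treat $M$.

Write $\Gamma=\Lambda+\Delta$, where $\Lambda=\sum\one_C\one_C^T$, summed over the large cliques through $v$. Then $Q\Phi\Lambda=0$, so
\begin{equation}\label{eq:QM}
0\le\tr(QM^3)=\frac{\|Q\Phi\Gamma\|^2}{t^5}\le\frac{\|\Phi\Delta\|^2}{t^5}
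=\frac{\tr(\Gamma\Delta^2)}{t^6}\le\frac{\|\Gamma\|\,(\tr\Delta^4)^{1/2}}{t^6}.
\end{equation}
We show that $\tr\Delta^4=o(t\theta^4)$. We have $\Delta=A'+\Delta'$, where $A'$ is obtained from $A_v$ by deleting the edges of the large cliques through $v$, and $\Delta'+J/r$ is diagonal with entries $O(t)$. The map $Z\mapsto(\tr Z^4)^{1/4}$ is a norm on symmetric matrices. So $\tr\Delta'^4=O(nt^4+t^8)=o(t\theta^4)$, and only $A'$ remains.

Let $p(y,z)$ be the $(y,z)$-entry of $A'^2$, so that $\tr A'^4=\sum p(y,z)^2$. The vertex $v$ is isolated in $A'$ and all degrees are at most $\lambda$. Hence $p(y,z)\le\lambda$ and $\sum p(y,z)=O(t\theta^3)$. A vertex of a large clique $C$ through $v$ has degree at most $\lambda+2-|C|=o(\theta)$ in $A'$. So $p(y,z)=o(\theta)$ unless $y$ and $z$ both lie in $H_v$ and are equal or adjacent. By Lemma \ref{loose}(a), the sum of $p(y,z)$ over these exceptional pairs is $o(n\theta^2)$. It follows that $\tr A'^4=o(t\theta^4)$.

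Now \eqref{eq:QM} gives $\tr(QM^3)=o(\theta^3/t^5)=o(\kappa^2\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $u$ run over an orthonormal basis of the image of $Q$. By Lemma \ref{identities}(d) and Lemma \ref{local},
\[
\sum_u\beta(u)=\frac1{\kappa^2\rho^2}\sum_v\tr(QM_v^3)=o(N/\rho)=o(m).
\]
By Lemma \ref{count}, the sum has at least $m-L\ge(\frac16-o(1))m$ terms, and $t\to\infty$. Since $\xi\ge\frac12+\varepsilon$, Lemma \ref{lower} bounds each term below by a positive constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{small} if $\alpha>0$ and Theorem \ref{large} if $\alpha=0$. In both cases $\xi=O(1)$, so $n=\xi t^4+1$ forces $t\to\infty$ with $n$. Hence $\xi\le(1+\sqrt{1+9\alpha})/4+o(1)$, and (a) follows from \eqref{eq:j}.

For regular covers, (b) is Theorem \ref{regular}. Suppose that $t\ge C_0r^3$. Theorem \ref{small} gives
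\[
j=\frac{1-t^{-2}}{\xi+t^{-2}}\ge2-O\big(\sqrt{r/t}\big)>2-\frac1{r-1},
\]
provided $C_0$ is large enough. But $(r-1)j=(r-1)t^2-m$ is an integer, so $j\ge2$.
\end{proof}

\section{Final comments and open problems}

The bound $n\le d(d+1)/2$ is attained by double covers with $n=3$, $6$, $28$ and $276$. Any constant below $1/2$ in Theorem \ref{main}(a) would imply that the real absolute bound is attained only finitely often. This is the open problem on tight spherical $5$-designs (see \cite{BMV}). We also do not decide whether the covers in Table 1 of \cite{CGSZ}, which would have $n=d(d+1)/2$, exist.

Some exceptions in Corollary \ref{cor} are unavoidable. The line graph of the Petersen graph is a $(5,3,1)$-\drackn\ with $d=5/2$, and so it has $n>d(d+1)/2$. We have not computed $C_0$ or the rate of convergence in Theorem \ref{main}(a).

The statement one would like is that only finitely many \drackn s, over all indices, have $n>d(d+1)/2$. We have proved this for each index separately, but not uniformly in $r$. Its asymptotic form $n\le(\frac12+o(1))d^2$ remains open only for $r=(t-1)/i$ with $i$ bounded. In that range $c=i(\theta+1)$ is comparable with $\lambda$, and the clique argument no longer applies.

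\end{document}
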